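\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Roots of unity, unimodality and positivity]
{Unimodality in the $k$-Young lattice and the failure of positivity
for $q$-factorial ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two conjectures which predict the shape of a polynomial from its
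behavior at roots of unity. The first, due to Lapointe and Morse, says that
the layers of an order ideal of the $k$-Young lattice generated by a rectangle
of prime width $p$ are unimodal under a congruence condition. We prove it
using representations of $SL_2$ in characteristic $p$. The second, due to
Warnaar and Zudilin, says that every ratio of $q$-factorials satisfying Landau's
criterion has non-negative coefficients. We show that it is false, as is the
accompanying unimodality conjecture. There are balanced ratios whose
dilations have exponentially large negative coefficients. The obstruction comes
from the non-trivial zeros of the Riemann zeta function, and the proof is
unconditional.
\end{abstract}

\maketitle

\section{Introduction}

The partitions with at most $n$ parts, each at most $m$, form a lattice $L(m,n)$
with rank-generating function
\begin{equation}
\qbin{m+n}{m}=\frac{[m+n]!}{[m]!\,[n]!}\,,\qquad\text{where}\quad
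[n]!=[1][2]\cdots[n]\quad\text{and}\quad [j]=\frac{1-q^j}{1-q}\,.
\end{equation}
Counting zeros at roots of unity shows that this quotient is a polynomial.
The count does not explain why its coefficients are non-negative, and
still less why they are unimodal \cite{Sy,Pr}. Several conjectures nevertheless
predict that conditions at roots of unity are enough for such conclusions.
This article concerns two of them.

The first comes from the $k$-Young lattice, the poset underlying the Pieri rule
for $k$-Schur functions. Lapointe and Morse \cite{LM} showed that the order ideal
$L^k(m,n)$ generated there by the rectangle $(m^n)$ consists of the elements
of $L(m,n)$ with at most $k-m+1$ non-zero parts smaller than $m$.
Passing from $k-1$ to $k$ thus adds one layer, with generating function
\begin{equation}\label{layer}
U_j(q)=q^{j}\,\frac{1-q^{m(n-j+1)}}{1-q^m}\qbin{j+m-2}{m-2}\,,\qquad j=k-m+1\,.
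\end{equation}
The middle factor has gaps of length $m-1$ between its terms, so the
usual theorem on products of symmetric unimodal polynomials does not apply.
The first conjecture of \cite[\S 8]{LM} states that, for $m$ prime, $U_j$ is
unimodal when $j\not\equiv0,1 \pmod m$, and $U_j+U_{j+1}$ is unimodal when
$j\equiv 0\pmod m$. We prove it in the following equivalent form
(Theorem~\ref{thmLM}):
\begin{quote}\it
If $m$ is prime, $1\le r<s\le n$, and neither $r$ nor $s$ is divisible by $m$,
then $U_{r+1}+\cdots+U_s$ is unimodal.
\end{quote}
The reason is that the factor with gaps is the character of a
Frobenius twist in characteristic $m$. Lapointe and Morse observed that their
conjecture forces the equidistribution of sieved Gaussian coefficients,
which was known from \cite{WW}. Our argument gives the converse implication
(Theorem~\ref{thmgauss}).

The second conjecture is far more general. Let $\ba=(a_1,\dots,a_u)$ and
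$\bb=(b_1,\dots,b_v)$ be tuples of positive integers. Landau \cite{La} proved that
$\prod_i(a_in)!/\prod_j(b_jn)!$ is an integer for all $n$ if and only if
\begin{equation}\label{landau}
f_{\ba,\bb}(x):=\sum_{i}\lfloor a_ix\rfloor-\sum_j\lfloor b_jx\rfloor\ \ge\ 0
\qquad\text{for all } x\ge0\,.
\end{equation}
Since $f_{\ba,\bb}(1/d)$ is, for $d\geq 2$, the order of vanishing of
\begin{equation}
D(\ba,\bb;q)=\frac{[a_1]!\cdots[a_u]!}{[b_1]!\cdots[b_v]!}
\end{equation}
at a primitive $d^{th}$ root of unity, \eqref{landau} makes this ratio a
polynomial. Warnaar and Zudilin conjectured that \eqref{landau} also forces its
coefficients to be non-negative \cite{WZ1}, and later that it forces
$(1+q)D(\ba,\bb;q)$ to be unimodal \cite{WZ2}. They call these the $q$-rious
positivity and unimodality conjectures. Earlier results confirm them in special
families. For instance, the $q$-super Catalan polynomials were shown to be
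positive in \cite{WZ1}, and their unimodality is the subject of \cite{Qin}.
We show that both conjectures are false (Theorem~\ref{thmWZ}):
\begin{quote}\it
There are tuples $\ba,\bb$ with $\sum a_i=\sum b_j$ satisfying \eqref{landau},
and a constant $c>0$, such that for all large $n$, both $D(n\ba,n\bb;q)$ and
$(1+q)D(n\ba,n\bb;q)$ have a coefficient smaller than $-e^{cn}$.
\end{quote}
We express the growth rate of $D(n\ba,n\bb;e^{-t/n})$ as the integral of
$f_{\ba,\bb}$ against a kernel that does not depend on $\ba$ and $\bb$. The zeros
of $\zeta(s)$ make this kernel change sign, and the prime number theorem allows
us to concentrate $f_{\ba,\bb}$ where the kernel is negative.

The two proofs are independent. Sections~\ref{secforms} and~\ref{seclayers}
contain the first, and Sections~\ref{secgrowth}--\ref{secneg} the second.
We do not prove the extension to composite $m$ that is also conjectured in
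\cite{LM}, and our counterexamples are not numerically explicit.

\section{Definitions}

A polynomial $P(q)=\sum_ip_iq^i$ is {\bf symmetric} about $N/2$ if $p_i=p_{N-i}$
for all $i$. It is {\bf unimodal} if its coefficients weakly increase and then weakly
decrease. The {\bf centered form} of a polynomial symmetric about $N/2$ is the
Laurent polynomial $\xi^{-N}P(\xi^2)$. For $l\in\mathbb Z$, let
\begin{equation}
\ang l=\frac{\xi^{l}-\xi^{-l}}{\xi-\xi^{-1}}\qquad\text{and}\qquad
\ang l_m=\frac{\xi^{ml}-\xi^{-ml}}{\xi^m-\xi^{-m}}\,,
\end{equation}
so that $\ang{-l}=-\ang l$. The $\ang l$ with $l\ge1$ are a basis of the real
Laurent polynomials fixed by $\xi\mapsto\xi^{-1}$. We write $(\cdot\,,\cdot)$ for
the scalar product in which this basis is orthonormal. It satisfies $(FH,K)=(F,HK)$,
since $(F,K)$ is the constant term of $(1-\xi^2)FK$.

We call $F$ {\bf positive} if $(F,\ang l)\ge0$ for all $l\ge1$. The number
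$(F,\ang l)$ is the coefficient of $\xi^{l-1}$ in $F$ minus that of $\xi^{l+1}$.
Hence a symmetric polynomial with non-negative coefficients is unimodal exactly
when its centered form is positive.

Let $B_{d,j}$ be the centered form of $\qbin{d+j}{d}$. Every layer \eqref{layer} is
symmetric about $mn/2$, with centered form
\begin{equation}\label{centered}
B_{m-2,j}\,\ang{n-j+1}_m\,.
\end{equation}
We will need two identities, both checked by clearing denominators:
\begin{align}
\ang{mc+y}&=\ang y\ang{c+1}_m+\ang{m-y}\ang c_m\,,\label{id1}\\
\ang l\ang J_m&=\sum_{i=0}^{J-1}\ang{l+m(J-1-2i)}\qquad(J\ge 0)\,.\label{id2}
\end{align}

A {\bf Landau pair} is a pair $(\ba,\bb)$ satisfying \eqref{landau}. It is
{\bf balanced} if $\sum a_i=\sum b_j$. Finally, $\mu$ is the M\"obius function and
$\{x\}=x-\lfloor x\rfloor$.

\section{Binary forms in characteristic $p$}\label{secforms}

Fix a prime $p$. Multiplication by $\ang J_p$ can destroy positivity, so we
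begin with a stronger condition that survives it.

\begin{definition}
$F$ is {\bf $p$-positive} if $(F,\ang y\ang c_p)\ge0$ for all $1\le y\le p$ and
$c\ge1$.
\end{definition}

\begin{property}\label{twist}
If $F$ is $p$-positive, then $F\ang J_p$ is positive for every $J\ge1$.
\end{property}
\begin{proof}
We have $(F\ang J_p,\ang l)=(F,\ang l\ang J_p)$. By \eqref{id1}, $\ang l$ is a sum of
products $\ang y\ang c_p$ with $1\le y\le p$ and $c\geq1$. By the Clebsch--Gordan
rule, $\ang c_p\ang J_p$ is a sum of terms $\ang{c'}_p$ with $c'\ge1$.
\end{proof}

Our supply of $p$-positive polynomials comes from the group $G=SL_2$ over an
algebraically closed field $\Bbbk$ of characteristic $p$. All modules are rational
and finite dimensional, and our reference is \cite{Ja}. Let $\nabla(j)$ be the
module of binary forms of degree $j$, viewed as polynomials of degree at most
$j$ in a variable $z$, and let $\Delta(j)$ be its dual. Both have character
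$\ang{j+1}$, and we take both to be zero when $j=-1$. The Frobenius twist of $M$
is denoted $M^F$. Its character is obtained by replacing $\xi$ with $\xi^p$.

A module is {\bf good} if it has a filtration with quotients of the form
$\nabla(j)$. Let $e$ be the root vector in the Lie algebra of $G$ that acts on
$\nabla(j)$ as $d/dz$. We call a module {\bf free} if it is free over
$\Bbbk[e]/(e^p)$. This algebra is a local, self-injective Hopf algebra. Therefore
summands of free modules are free, the tensor product of a free module with any
module is free, and if two terms of a short exact sequence are free then so is
the third. We use three standard results.

\smallskip
\noindent (A) $\Ext^i_G(\Delta(a),\nabla(b))$ is $\Bbbk$ if $i=0$ and $a=b$, and is zero
otherwise. A module $M$ is good if and only if $\Ext^1_G(\Delta(a),M)=0$ for all
$a$ \cite[II.4.13, II.4.16]{Ja}.

\noindent (B) A tensor product of good modules is good \cite[II.4.21]{Ja}.

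\noindent (C) A free $G$-module is injective over the Frobenius kernel $G_1$.
Indeed, by \cite{CPS} injectivity can be tested on the Frobenius kernels of the
root subgroups, and the two root subgroups are conjugate in $G$.
\smallskip

By (A), a good module $M$ has $\Ext^i_G(\Delta(a),M)=0$ for $i\geq1$ and
$\dim\Hom_G(\Delta(a),M)=(\ch M,\ang{a+1})$. It also follows from (A) that, for any $M$,
\begin{equation}\label{vanish}
\Ext^i_G(\Delta(a),M)=0\ \text{ for all $i\ge0$, if every weight of $M$ is smaller than $a$.}
\end{equation}
To see this, use induction on the largest weight, noting that the simple module of highest
weight $b$ embeds in $\nabla(b)$ with a quotient whose weights are smaller than $b$.

We next recall the classical exact sequence behind \eqref{id1}. For $1\le y<p$ and
$c\ge0$, it reads
\begin{equation}\label{ses}
0\to\nabla(y-1)\otimes\nabla(c)^F\to\nabla(pc+y-1)\to
\nabla(p-y-1)\otimes\nabla(c-1)^F\to0\,.
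\end{equation}
The first map multiplies a polynomial in $z$ by a polynomial in $z^p$. Its image is
spanned by the $z^i$ with $(i\bmod p)<y$. For $c\geq1$ this image is the kernel of
$(d/dz)^y:\nabla(pc+y-1)\to\nabla(pc-y-1)$, a map which is equivariant by Bol's
identity because $d/dz$ commutes with multiplication by $p^{th}$ powers. The image of
$(d/dz)^y$ is spanned by the $z^i$ with $(i \bmod p)<p-y$, and so is the last
term of \eqref{ses}.

\begin{proposition}\label{goodfree}
If a $G$-module $K$ is good and free, then $\ch K$ is $p$-positive.
\end{proposition}
\begin{proof}
The case $y=p$ of the definition holds because $\ang p\ang c_p=\ang{pc}$ and $K$ is
good. For $1\le y<p$, put $X(y,c)=\Delta(y-1)\otimes\Delta(c-1)^F$, which has
character $\ang y\ang c_p$. The dual of \eqref{ses} is
\begin{equation}\label{dualses}
0\to X(p-y,c)\to\Delta(pc+y-1)\to X(y,c+1)\to0\,.
\end{equation}
Since $K$ is good, we obtain
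\begin{equation}\label{shift}
\Ext^i_G(X(p-y,c),K)\cong\Ext_G^{i+1}(X(y,c+1),K)\qquad\text{for } i\ge1\,.
\end{equation}

Define the $G$-module $M_y$ by $M_y^F=\Hom_{G_1}(\Delta(y-1),K)$. By (C), the
Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{Ja} collapses, giving
\[
\Ext^i_G(X(y,c),K)\cong\Ext^i_G(\Delta(c-1),M_y)\,.
\]
By \eqref{vanish}, these groups vanish for all $i$ and $y$ once $c$ is large enough.
Iterating \eqref{shift} then shows that $\Ext^1_G(X(y,c),K)=0$ for all $y$ and $c$.

Thus $\Hom_G(-,K)$ is exact on every sequence \eqref{dualses}. Comparing with
\eqref{id1} and using induction on $c$, starting from $X(y,0)=0$, we find
\[
(\ch K,\ang y\ang c_p)=\dim\Hom_G(X(y,c),K)\ge0\,.\qedhere
\]
\end{proof}

The symmetric power $S^d\nabla(j)$ has character $B_{d,j}$. The freeness statements
below are infinitesimal versions of results of Almkvist and Fossum \cite{AF} for
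the cyclic group of order $p$.

\begin{proposition}\label{sym}
Let $1\le d<p$, and write $j=pc+t$ with $0\le t<p$.

\noindent (i) If $d+t\ge p$, then $S^d\nabla(j)$ is good and free.

\noindent (ii) If $t\le1$, then the kernel of the multiplication map
$\pi:S^d\nabla(j)\to\nabla(dj)$ is good and free.
\end{proposition}
\begin{proof}
Since $d<p$, the module $S^d\nabla(j)$ is a summand of $\nabla(j)^{\otimes d}$. It is
therefore good by (A) and (B). The map $\pi$ is onto. It remains onto after
applying $\Hom_G(\Delta(a),-)$, because the target is then zero unless $a=dj$, in
which case the highest weight vector lifts. Hence $\Ext_G^1(\Delta(a),\ker\pi)=0$
for all $a$, and $\ker\pi$ is good.

We turn to freeness. Under the action of $e$ we have $\nabla(j)=A\oplus R$, where
$A$ is the span of $1,\dots,z^{pc-1}$ and $R$ is the span of
$z^{pc},\dots,z^{pc+t}$. Here $A$ is free and $R\cong\nabla(t)$. For $1\le i\le d$,
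the module $S^iA$ is a summand of $A^{\otimes i}$ and so is free. Consequently
$S^d\nabla(j)/S^dR\cong\bigoplus_{i\ge1}S^iA\otimes S^{d-i}R$ is free.

(i) It suffices to show that $S^d\nabla(t)$ is free whenever $d,t<p$ and $d+t\ge p$.
We use descending induction on $t$. The case $t=p-1$ holds because $\nabla(p-1)$ is
free. For $t<p-1$, differentiation identifies $\nabla(t+1)/\Bbbk 1$ with $\nabla(t)$.
Multiplication by the vector $1\in\nabla(t+1)$ therefore gives an exact sequence
of $\Bbbk[e]$-modules
\[
0\to S^{d-1}\nabla(t+1)\to S^d\nabla(t+1)\to S^d\nabla(t)\to0\,.
\]
The first two terms are free by induction, and hence so is the third.

(ii) Since $t\le1$, the map $\pi$ sends $S^dR$ isomorphically onto the span $R'$ of
$z^{pcd},\dots,z^{pcd+dt}$. So $\ker\pi$ is isomorphic to the kernel of
$S^d\nabla(j)/S^dR\to\nabla(dj)/R'$, which is a surjection of free modules.
\end{proof}

\section{Unimodality of the layers}\label{seclayers}

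We can now decide when a Gaussian polynomial absorbs the gaps in
$(1-q^{pJ})/(1-q^p)$. In the next theorem, the implication from (i) to (ii) is the
observation of \cite{LM} mentioned in the introduction, and the equivalence of (ii)
and (iii) is a case of \cite{WW}. What is new is that they imply (i).

\begin{theorem}\label{thmgauss}
For $p$ prime, $1\le d<p$ and $j\ge0$, the following are equivalent.

\noindent (i) $\dfrac{1-q^{pJ}}{1-q^p}\qbin{d+j}{d}$ is unimodal for every $J\ge1$.

\noindent (ii) The sum of the coefficients of $\qbin{d+j}{d}$ over a residue class of
exponents modulo $p$ does not depend on the class.

\noindent (iii) $d+(j\bmod p)\ge p$.
\end{theorem}
\begin{proof}
For large $J$, the coefficients in (i) contain a long stretch in which the $p$ sums
of (ii) repeat periodically. So (i) implies (ii). Condition (ii) says that the
Gaussian polynomial vanishes at the primitive $p^{th}$ roots of unity. Its order of
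vanishing there is $\lfloor(d+j)/p\rfloor-\lfloor j/p\rfloor$, so (ii) implies (iii).
Finally, (iii) makes $B_{d,j}$ $p$-positive by Propositions~\ref{goodfree}
and~\ref{sym}, and (i) follows from Property~\ref{twist}.
\end{proof}

With $d=p-2$, this covers the layers with $j\not\equiv0,1\pmod p$. Each remaining
layer contains one term that need not be positive, and the negative parts of
these terms cancel in pairs.

\begin{proposition}\label{pair}
For $c,J\ge0$, the sum $\ang{pc+1}\ang{J+1}_p+\ang{pc+p-1}\ang J_p$ is positive.
\end{proposition}
\begin{proof}
Let $I=\{c-J,c-J+2,\dots,c+J\}$ and $I'=I\setminus\{c-J\}$. By \eqref{id2}, the sum equals
\[
\sum_{i\in I}\ang{pi+1}+\sum_{i\in I'}\ang{pi-1}\,.
\]
A term of the first sum has negative argument only if $i<0$. In that case $-i\in I'$,
and the term cancels with $\ang{-pi-1}$. A term of the second sum has negative
argument only if $i\le0$. In that case $-i\in I$, and the term cancels with
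$\ang{-pi+1}$. No term is used twice.
\end{proof}

\begin{theorem}\label{thmLM}
Let $m=p$ be prime and $1\le r<s\le n$. If $p$ divides neither $r$ nor $s$, then
\[
\sum_{j=r+1}^{s}q^{j}\,\frac{1-q^{p(n-j+1)}}{1-q^p}\qbin{j+p-2}{p-2}
\]
is unimodal. That is, the rank numbers of $L^{b}(p,n)\setminus L^{a}(p,n)$ are
unimodal whenever $p\le a<b\le n+p-1$ and $a,b\not\equiv-1\pmod p$.
\end{theorem}
\begin{proof}
By the hypothesis on $r$ and $s$, the indices $r+1,\dots,s$ split into single indices
$j\not\equiv0,1\pmod p$ and pairs $\{j,j+1\}$ with $p\mid j$. All layers have the same
center, so it is enough to treat each of these groups. Single indices occur only
for $p\geq3$, and are covered by Theorem~\ref{thmgauss}.

Consider a pair, and put $J=n-j$ and $c=(p-2)j/p$. Then $(p-2)j+1=pc+1$ and
$(p-2)(j+1)+1=pc+p-1$. Propositions~\ref{goodfree} and~\ref{sym}(ii) give
\[
B_{p-2,j}=\ang{pc+1}+K\qquad\text{and}\qquad B_{p-2,j+1}=\ang{pc+p-1}+K'\,,
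\]
where $K$ and $K'$ are $p$-positive. For $p=2$ the same holds with $K=K'=0$. By
\eqref{centered}, the centered form of $U_j+U_{j+1}$ is
$K\ang{J+1}_p+K'\ang J_p$ plus the sum in Proposition~\ref{pair}. It is positive by
Property~\ref{twist} and that proposition.
\end{proof}

\section{Growth of factorial ratios}\label{secgrowth}

In the previous sections, a zero at a root of unity reflected the freeness of a
module, and the module supplied the inequalities. We now show that zeros alone do
not suffice. The test we use is that a polynomial with non-negative coefficients is
weakly increasing on $[0,1]$. For $y>0$, define
\begin{equation}
g(y)=\log\frac{1-e^{-y}}{y}\,,\qquad
\gamma(y)=\sum_{k\ge1}\frac{\mu(k)}{k}\,g\Bigl(\frac yk\Bigr)\,,\qquad
\phi(y)=1+\gamma(y)\,.
\end{equation}
Since $-y/2\le g(y)\le0$, the series converges uniformly on bounded sets. Thus
$\gamma$ is continuous and $|\gamma(y)|\le y$. M\"obius inversion, justified by
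absolute convergence, gives
\begin{equation}\label{mobius}
g(y)=\sum_{k\ge1}\frac1k\,\gamma\Bigl(\frac yk\Bigr)\,.
\end{equation}

\begin{proposition}\label{growth}
For every balanced Landau pair $(\ba,\bb)$ and every $t>0$,
\[
\lim_{n\to\infty}\frac1n\log D(n\ba,n\bb;e^{-t/n})
=\int_0^\infty f_{\ba,\bb}(x)\,\phi\Bigl(\frac tx\Bigr)\frac{dx}{x^2}\,.
\]
\end{proposition}
\begin{proof}
At $q=e^{-t/n}$ we have $\log[j]=\log j+g(jt/n)-g(t/n)$. We treat the three terms
separately. The last cancels, since numerator and denominator have equally many
factors.

By Stirling's formula, the terms $\log j$ contribute
$\sum a_i\log a_i-\sum b_j\log b_j$ to the limit. This equals
$\int_0^\infty f_{\ba,\bb}(x)x^{-2}dx$, because the pair is balanced and, as $R\to\infty$,
\[
\int_0^R\lfloor ax\rfloor\frac{dx}{x^2}
=a\log(aR)-a\int_1^\infty\{x\}\frac{dx}{x^2}+o(1)\,.
\]

For the middle terms, $\frac1n\sum_{j\le an}g(jt/n)$ tends to $\int_0^ag(ty)\,dy$.
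By \eqref{mobius},
\[
\int_0^ag(ty)\,dy=\sum_{k\ge1}\int_0^{a/k}\gamma(ty)\,dy
=\int_0^\infty\Bigl\lfloor\frac ay\Bigr\rfloor\gamma(ty)\,dy
=\int_0^\infty\lfloor ax\rfloor\,\gamma\Bigl(\frac tx\Bigr)\frac{dx}{x^2}\,.
\]
Summing with signs over the entries of $\ba$ and $\bb$ completes the proof.
\end{proof}

The kernel $\phi$ resembles the series used by Hardy and Littlewood \cite{HL} in their
criterion for the Riemann hypothesis. Its sign is governed by a different theorem of
Landau \cite[Lemma 15.1]{MV}, which we use in the following form. If a continuous
function $\psi$ has constant sign for large $y$, then
$\int_1^\infty\psi(y)y^{s-1}dy$ is holomorphic in its half-plane of convergence
$\operatorname{Re}s<\sigma$ and, when $\sigma$ is finite, is singular at $s=\sigma$.

\begin{proposition}\label{signs}
The function $\phi(y)$ takes both positive and negative values for arbitrarily
large $y$.
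\end{proposition}
\begin{proof}
Let $-1<\operatorname{Re}s<0$. We have $g'(y)=1/(e^y-1)-1/y$, and so
$\int_0^\infty g'(y)y^sdy=\Gamma(s+1)\zeta(s+1)$ by \cite[(2.7.1)]{Ti}. Integrating by
parts gives $\int_0^\infty g(y)y^{s-1}dy=-\Gamma(s)\zeta(s+1)$. This integral converges
absolutely, as does $\sum_k\mu(k)k^{s-1}=1/\zeta(1-s)$. By Fubini's theorem,
\[
\int_0^\infty\gamma(y)\,y^{s-1}dy=-\frac{\Gamma(s)\zeta(1+s)}{\zeta(1-s)}\,,
\]
and therefore
\begin{equation}\label{mellin}
\int_1^\infty\phi(y)\,y^{s-1}dy
=-\frac1s-\frac{\Gamma(s)\zeta(1+s)}{\zeta(1-s)}-\int_0^1\gamma(y)\,y^{s-1}dy\,.
\end{equation}

The last integral is holomorphic for $\operatorname{Re}s>-1$, so the right side is
meromorphic there. It has no pole on the real interval $[0,3)$. Indeed,
$\zeta(1-s)\neq0$ for $0<s<3$, while $\Gamma(s)\zeta(1+s)/\zeta(1-s)=-1/s+O(1)$
near $s=0$.

Suppose that $\phi\ge0$ for all large $y$, or that $\phi\le0$ for all large $y$. By
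Landau's theorem, the left side of \eqref{mellin} is then holomorphic for
$\operatorname{Re}s<3$. Let $\rho$ be a zero of $\zeta$ with
$0<\operatorname{Re}\rho<1$. At $s=1-\rho$ we have $\Gamma(s)\zeta(1+s)\ne0$, since
$\operatorname{Re}(1+s)>1$. So the right side of \eqref{mellin} has a pole at
$1-\rho$, a contradiction.
\end{proof}

\section{Concentrated step functions}\label{secstep}

To exploit Proposition~\ref{signs}, we need Landau pairs for which
$f_{\ba,\bb}(x)\,dx/x^2$ has nearly all of its mass on a short interval. It is
convenient to allow rational data.

\begin{definition}
Let $\mathcal B$ be the set of finite sums $f(x)=\sum_kc_k\lfloor x/\lambda_k\rfloor$,
defined for $x\geq0$, in which the $c_k$ are rational, the $\lambda_k$ are positive
rational, and $\sum_kc_k/\lambda_k=0$.
\end{definition}

\begin{remark}\label{rescale}
Such a function equals $-\sum_kc_k\{x/\lambda_k\}$, so it is bounded and periodic.
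Choose positive integers $C$ and $N$ for which all $Cc_k$ and all $N/\lambda_k$ are
integers. If $f\ge0$ and $f\neq0$, then $Cf(Nx)=f_{\ba,\bb}(x)$ for a balanced Landau
pair: put $|Cc_k|$ copies of $N/\lambda_k$ in $\ba$ when $c_k>0$, and in $\bb$ when $c_k<0$.
\end{remark}

Our construction starts from the truncated M\"obius sum with which Diamond and
Erd\H os \cite{DE} showed that Chebyshev's method for counting primes can be made
arbitrarily sharp. We then correct it, at small cost, to be non-negative everywhere.
The prime number theorem is used in the forms
\begin{equation}\label{pnt}
M(y):=\sum_{k\le y}\mu(k)=o(y)\qquad\text{and}\qquad
\sigma_K:=\sum_{k\le K}\frac{\mu(k)}k=o(1)
\end{equation}
(see \cite[\S8.1]{MV}).

\begin{proposition}\label{trunc}
For a positive integer $K$, let
$E_K(x)=\sum_{k\le K}\mu(k)\lfloor x/k\rfloor-K\sigma_K\lfloor x/K\rfloor$. Then
$E_K\in\mathcal B$, and $E_K$ equals $0$ on $[0,1)$ and $1$ on $[1,K)$. Given $T\ge1$,
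for all large $K$ we have $|E_K|\le2K$ everywhere and $|E_K|\le K/T$ on $[0,TK]$.
\end{proposition}
\begin{proof}
The first claims follow from the definition of $\sigma_K$ and from the identity
$\sum_{k\le x}\mu(k)\lfloor x/k\rfloor=1$ for $x\ge1$. Next,
\[
E_K(x)=K\sigma_K\{x/K\}-\sum_{k\le K}\mu(k)\{x/k\}\,.
\]
The first term is $o(K)$ uniformly in $x$ by \eqref{pnt}, which gives $|E_K|\le2K$.

Now let $x\le TK$ and $\eta=1/(2T)$. The terms with $k\le\eta K$ contribute at most
$K/(2T)$ in absolute value. For $\eta K<k\le K$, the sequences $x/k$ and
$\lfloor x/k\rfloor$ are monotone with values in $[0,T/\eta]$. So the sequence $\{x/k\}$
has total variation at most $2T/\eta$. By partial summation, these terms contribute
at most $(2+2T/\eta)\max_{y\le K}|M(y)|$, which is $o(K)$ by \eqref{pnt}.
\end{proof}

\begin{proposition}\label{concentrate}
For every rational $\beta>1$ and every $\varepsilon>0$, there is a non-negative
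$f\in\mathcal B$ that equals $0$ on $[0,1)$, equals $1$ on $[1,\beta)$, and satisfies
$\int_\beta^\infty f(x)\,x^{-2}dx<\varepsilon$.
\end{proposition}
\begin{proof}
Take an integer $T>30/\varepsilon$, and then $K>2\beta$ large enough for
Proposition~\ref{trunc}. The function $E(x)=E_K(x)-E_K(x/\beta)$ lies in $\mathcal B$.
On $[0,K)$ it agrees with the indicator function of $[1,\beta)$. Moreover,
\begin{equation}\label{bounds}
|E|\le 2K/T\ \text{ on }[0,TK]\,,\qquad |E|\le4K\ \text{ everywhere.}
\end{equation}
Let $\Lambda\ge2TK$ be an integer period of $E$.

The function $\theta(x)=\lfloor x\rfloor-2\lfloor x/2\rfloor$ lies in $\mathcal B$, has
period $2$, and equals $0$ on $[0,1)$ and $1$ on $[1,2)$. For $0<X\le\Lambda/2$, let
\[
P_X(x)=\sum_\lambda\theta(x/\lambda)\,,
\]
where $\lambda$ runs over those of the numbers $\Lambda/2,\Lambda/4,\Lambda/8,\dots$ that
exceed $X/2$. Then $P_X\in\mathcal B$ is non-negative, has period $\Lambda$, and
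vanishes on $[0,X/2]$. The intervals $[\lambda,2\lambda)$ cover $[X,\Lambda)$, so
$P_X\ge1$ there. Also,
\begin{equation}\label{cost}
\int_0^\infty P_X(x)\frac{dx}{x^2}\le\sum_\lambda\frac1\lambda\le\frac4X\,.
\end{equation}

Now set
\[
f=E+\frac{2K}{T}\,P_K+4K\,P_{TK}\ \in\mathcal B\,.
\]
On $[0,K)$ all three terms are non-negative. On $[K,\Lambda)$ the sum of the last two
is at least $|E|$, by \eqref{bounds}. Since $f$ has period $\Lambda$, it is non-negative
everywhere. It has the required values on $[0,\beta)$ because $\beta<K/2$. Finally,
$E$ vanishes on $[\beta,K)$, so \eqref{bounds} and \eqref{cost} give
\[
\int_\beta^\infty f(x)\frac{dx}{x^2}\le
\Bigl(\frac2T+\frac4T\Bigr)+\frac8T+\frac{16}T<\varepsilon\,.\qedhere
\]
\end{proof}

\section{Negative coefficients}\label{secneg}

We now combine the two previous sections. The resulting failure of positivity cannot
be repaired by the factor $1+q$, or by any other fixed factor with non-negative
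coefficients.

\begin{theorem}\label{thmWZ}
There are a balanced Landau pair $(\ba,\bb)$ and a constant $c>0$ with the following
property. For every non-zero polynomial $P(q)$ with non-negative coefficients, and
all sufficiently large $n$, the polynomial $P(q)\,D(n\ba,n\bb;q)$ has a coefficient
smaller than $-e^{cn}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{signs}, there are $0<t_1<t_2$ with $\phi(t_1)<0<\phi(t_2)$. Choose a
rational $\beta>1$ such that $\phi$ is negative on $[t_1/\beta,t_1]$ and positive on
$[t_2/\beta,t_2]$. For $f$ as in Proposition~\ref{concentrate}, put
\[
I(t)=\int_0^\infty f(x)\,\phi\Bigl(\frac tx\Bigr)\frac{dx}{x^2}\,.
\]
Since $|\phi(y)|\le1+y$, we have
\[
\Bigl|\,I(t_i)-\int_1^\beta\phi\Bigl(\frac{t_i}x\Bigr)\frac{dx}{x^2}\,\Bigr|
\le(1+t_2)\,\varepsilon\qquad\text{for }i=1,2\,.
\]
Taking $\varepsilon$ small enough, we obtain $I(t_1)<0<I(t_2)$.

By Remark~\ref{rescale}, $Cf(Nx)=f_{\ba,\bb}(x)$ for a balanced Landau pair. Let
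$q_i=e^{-t_i/(Nn)}$, so that $0<q_2<q_1<1$. Proposition~\ref{growth} and a change of
variable give
\[
\lim_{n\to\infty}\frac1n\log D(n\ba,n\bb;q_i)=CN\,I(t_i)\,.
\]
Let $c=CN\,I(t_2)/3$ and $H(q)=P(q)D(n\ba,n\bb;q)$. As $P(q_i)\to P(1)>0$, for large $n$
we have $H(q_1)<1$ and $H(q_2)>e^{2cn}$.

Write $H=H^+-H^-$, where $H^+$ collects the terms with positive coefficients. Since
$H^+$ is weakly increasing on $[0,1]$,
\[
H^-(1)\ge H^-(q_1)=H^+(q_1)-H(q_1)\ge H^+(q_2)-1\ge e^{2cn}-1\,.
\]
The degree of $H$ is $O(n^2)$, so for large $n$ some coefficient of $H^-$ exceeds $e^{cn}$.
\end{proof}

\begin{corollary}
The positivity conjecture of \cite{WZ1} and the unimodality conjecture of \cite{WZ2}
are false, even for balanced Landau pairs whose entries have greatest common divisor $1$.
\end{corollary}
\begin{proof}
Append the entry $2$ to $n\ba$ and the entries $1,1$ to $n\bb$. The result is a balanced
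Landau pair, and its polynomial is $D=(1+q)D(n\ba,n\bb;q)$. By Theorem~\ref{thmWZ},
for large $n$ both $D$ and $(1+q)D$ have a negative coefficient. Their first and
last coefficients equal $1$, so neither is unimodal.
\end{proof}

Two questions remain. First, the pairs constructed here have a very large number of
entries. Our argument says nothing against positivity when $\bb$ has just one more
entry than $\ba$, the case classified in \cite{Bo}, which includes Chebyshev's pair
$\ba=(30,1)$, $\bb=(15,10,6)$. It would be interesting to know the smallest
difference in length for which positivity fails.

Second, Lapointe and Morse conjecture that Theorem~\ref{thmLM} holds for composite
$m$ when $r$ and $s$ are coprime to $m$. Our proof would extend to single layers if
$B_{m-2,j}$ were $m$-positive whenever $j(j-1)$ is coprime to $m$. The quantum group
at a root of unity provides a Frobenius twist for every $m$, but we do not know a
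replacement for the symmetric powers in Proposition~\ref{sym}.

\end{document}
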